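\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{booktabs}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}
\numberwithin{thm}{section}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\rk}{rk}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[Partial ovoids of $W(2n-1,q)$]{Partial ovoids of $W(2n-1,q)$\\ beyond the Desarguesian examples}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Desarguesian partial ovoid of $W(7,q)$ belongs to a family of partial ovoids of the symplectic polar spaces $W(2n-1,q)$ with $q^{\log_2n+O(1)}$ points. In every fixed characteristic, a bound of Blokhuis and Moorhouse shows that the exponent cannot grow faster than logarithmically with $n$. We prove that it grows at least polynomially in large characteristic: if $\F_q$ has characteristic $p\ge n$, then $W(2n-1,q)$ has a partial ovoid with at least $q^{n^{1/3}/128}$ points. The construction lifts a low-rank approximation of a linear order to a self-similar subset of a Heisenberg group. For $p\le n^{1/4}$, it also determines the exponent of the largest partial ovoid up to an absolute constant factor, for all powers $q$ of $p$ simultaneously.
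\end{abstract}

\maketitle

\section{Introduction}

Throughout, $q=p^h$ is a power of a prime $p$. The \emph{symplectic polar space} $W(2n-1,q)$ consists of the subspaces of $\PG(2n-1,q)$ on which a fixed nondegenerate alternating form vanishes. A \emph{partial ovoid} is a set of points, no two of which are perpendicular. We write $m(n,q)$ for the largest size of a partial ovoid and call $\log_q m(n,q)$ the \emph{exponent} of the space. The points can be partitioned into $q^n+1$ totally isotropic subspaces, so $m(n,q)\le q^n+1$. For $n\ge2$, equality holds only if $n=2$ and $q$ is even~\cite{Thas}. Estimating $m(n,q)$ in the remaining cases is a long-standing problem in finite geometry~\cite{CDPS,DKMS}. For prime $q$, it is also the problem of finding the largest set of pairwise noncommuting elements in an extraspecial group~\cite{Chin}.
\par
The standard examples come from the norm function. For even $q$, Kantor~\cite{Kantor} found the Desarguesian ovoid of $Q^+(7,q)$, which has $q^3+1$ points. For odd $q$, the same construction gives a complete partial ovoid of $W(7,q)$~\cite{Pepe}, and no larger partial ovoid of this space is recorded in~\cite{CDPS}. Feng, Kiermaier, Lin, and Schmidt~\cite{FKLS} showed that this set is extremal in another sense: the associated linear code and its dual are length-optimal. It is the case $\mu=3$ of a twisted tensor construction~\cite{CK}, which gives $q^\mu+1$ pairwise nonperpendicular points of $W(2^\mu-1,q)$ whenever $\mu$ is odd or $q$ is even. Hence the exponent is at least $\log_2n-O(1)$. To our knowledge, this is the best published lower bound for fixed $n$ and large $q$. In the other direction, the $p$-rank bound of Blokhuis and Moorhouse~\cite{BM} states that
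\begin{equation}\label{eqn:BM}
m(n,q)\le\binom{2n+p-2}{p-1}^h+1.
\end{equation}
The tensor construction attains this bound when $p=2$ and $n$ is a power of $2$. For every fixed $p$, the bound shows that the exponent is $O(\log n)$. For large $p$, however, it is weaker than $q^n+1$, and the exponent has only been known to lie between about $\log_2n$ and $n$.
\par
In this paper we show that the Desarguesian family is far from optimal in large characteristic. Our main result is that
\[
m(n,q)\ge q^{\,n^{1/3}/128}\qquad\text{whenever $p\ge n$}.
\]
Thus the exponent grows at least as a power of the rank, and no bound of the form $q^{O(\log n)}$ holds uniformly in the characteristic. For $p\le n^{1/4}$, the same construction shows that the exponent is within an absolute constant factor of $p\log n/\log p$, whatever the value of $h$. These results concern large rank. They do not improve the known bounds for $W(7,q)$, they do not bear on the strong optimality conjecture of~\cite{FKLS}, and in large characteristic they leave a gap between $n^{1/3}$ and $n$.
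\par
We first work over the integers and then reduce modulo $p$. This strategy goes back to the ovoids that Conway, Kleidman, and Wilson~\cite{CKW} obtained from the $E_8$ lattice. It was recently used by Hunter, Pohoata, Verstraete, and Zhang~\cite{HPVZ} for induced matchings of points and lines. The argument of~\cite{CKW} rests on positive definiteness, which an alternating form does not have. We use an order instead: the sign of the form on two points will record which of them comes first lexicographically. One ingredient is an approximation of a linear order on $N$ elements by a matrix of rank $O(\log^3N)$. Such approximations are known from work of Alon, Lee, Shraibman, and Vempala~\cite{ALSV}, and our proof of the version we need compares prefixes by hashing, as in Nisan's protocol~\cite{Nisan}. The other ingredient is a lifting that raises the number of points to an arbitrary power while increasing the dimension by only two. It is in the spirit of Ruzsa's digit construction~\cite{Ruzsa}, of the self-affine point-line configurations of Logunov and Zakharov~\cite{LZ}, and of the vertical curves in the Heisenberg group studied by Antonelli and Young~\cite{AY}.
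\par
In Section~\ref{sec:gram}, we translate the problem into one about alternating matrices. Section~\ref{sec:large} contains the construction and the proof of the main result. In Section~\ref{sec:small}, we treat small characteristic and discuss what remains open.

\section{The Gram matrix of a partial ovoid}
\label{sec:gram}

Let $M$ be a square matrix whose rows and columns are indexed by a finite set $\Sigma$. We call $|\Sigma|$ the \emph{order} of $M$. The matrix is \emph{alternating} if $M(x,x)=0$ and $M(y,x)=-M(x,y)$ for all $x,y\in\Sigma$. It is \emph{full} if $M(x,y)\ne0$ whenever $x\ne y$. The rank of an integer matrix means its rank over $\mathbb{Q}$, which cannot increase under reduction modulo $p$.

\begin{lemma}\label{lem:gram}
Let $N\ge2$. Then $m(n,q)\ge N$ if and only if there is a full alternating matrix over $\F_q$ of order $N$ and rank at most $2n$.
\end{lemma}
\begin{proof}
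Choose one vector on each point of a partial ovoid. The Gram matrix of these vectors is full and alternating and has rank at most $2n$.
\par
Conversely, such a matrix $M$ defines an alternating form on $\F_q^N$. The quotient by the radical is a nondegenerate alternating space of dimension $\rk M\le 2n$, so it embeds isometrically in the space underlying $W(2n-1,q)$. The images of the $N$ unit vectors have Gram matrix $M$. Since $M$ is full, they are nonzero and span distinct, pairwise nonperpendicular points.
\end{proof}
\par
For example, let $\N$ be the norm from $\F_{q^\mu}$ to $\F_q$, where $\mu$ is odd or $q$ is even. The matrix
\[
M(x,y)=\N(y-x)=\prod_{i=0}^{\mu-1}\bigl(y^{q^i}-x^{q^i}\bigr),\qquad x,y\in\F_{q^\mu},
\]
is full and alternating. Expanding the product shows that its rank is at most $2^\mu$. For $\mu=3$, it is the Gram matrix of the points $\langle(1,x,x^{q+q^2},\N(x))\rangle$ studied in~\cite{FKLS}. Taking $\mu=1$ gives the trivial bound
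\begin{equation}\label{eqn:trivial}
m(n,q)\ge q.
\end{equation}
\par
We recall how~\eqref{eqn:BM} follows in this language. Let $M$ be as in Lemma~\ref{lem:gram} and write it as a sum of $2n$ matrices of rank at most one. By the multinomial theorem, the entrywise $(p-1)$th power of $M$ has rank at most $\binom{2n+p-2}{p-1}$. The same holds for its $h$ images under the automorphisms of $\F_q$. The entrywise product of these images has entries $M(x,y)^{q-1}$, so it equals $J-I$, where $J$ is the all-ones matrix. This matrix has rank at least $N-1$, and rank is submultiplicative under entrywise products.

\section{Partial ovoids in large characteristic}
\label{sec:large}

We now state our main theorem.

\begin{thm}\label{thm:large}
Let $n\ge2$ and let $q$ be a power of a prime $p\ge n$. Then $W(2n-1,q)$ has a partial ovoid with at least
\[
q^{\,n^{1/3}/128}
\]
points.
\end{thm}
\par
The proof has three steps. First we find an alternating integer matrix of rank $O(n)$ and order exponential in $n^{1/3}$, whose off-diagonal entries have the same absolute value up to a factor of~$3$. Then we lift this matrix to words of length $k$ in its index set. The lifting raises the order to the $k$th power and adds at most~$2$ to the rank. Because the original entries have comparable sizes, each additional letter increases the largest entry by only an absolute constant factor. We can therefore take $k$ proportional to $\log p$ and still obtain a full matrix modulo $p$. Finally we apply the same lifting once more to pass from $\F_p$ to $\F_q$.
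\par
We begin with the first step. The parameter $b$ in the following lemma equals $1$ in this section and will be large in Section~\ref{sec:small}.

\begin{lemma}\label{lem:seed}
For all positive integers $u$ and $b$, there is an alternating integer matrix $M$ of order $2^{ub}$ and rank at most $24\,u^3b^2\,4^b$ such that
\[
u<|M(x,y)|<3u\qquad\text{whenever $x\ne y$}.
\]
\end{lemma}
\begin{proof}
Put $L=ub$, $d=6L\cdot 4^b$, and $\Sigma=\{0,1\}^L$. For $x=(x_1,\dots,x_L)\in\Sigma$, write $x_{<j}$ for the prefix $(x_1,\dots,x_{j-1})$. For $1\le i\le 2u$ and $1\le j\le L$, choose a function
\[
\phi_{ij}:\{0,1\}^{j-1}\to\{1,\dots,d\}
\]
uniformly at random, all choices being independent. Define
\[
M_{ij}(x,y)=\begin{cases}
y_j-x_j & \text{if $\phi_{ij}(x_{<j})=\phi_{ij}(y_{<j})$},\\
0 & \text{otherwise},
\end{cases}
\]
and let $M$ be the sum of the $2uL$ alternating matrices $M_{ij}$. If we group the words $x$ according to the value of $\phi_{ij}(x_{<j})$, then $M_{ij}$ becomes block diagonal with at most $d$ blocks, each of rank at most $2$. Hence
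\[
\rk M\le 2uL\cdot 2d=24\,u^3b^2\,4^b.
\]
\par
Fix distinct $x,y\in\Sigma$ and let $s$ be the first position in which they differ. We distinguish three cases for the index $j$.
\par
{\itshape Case 1: $j<s$.} Then $x_j=y_j$, and so $M_{ij}(x,y)=0$.
\par
{\itshape Case 2: $j=s$.} Then $x_{<j}=y_{<j}$, and so $M_{ij}(x,y)=y_s-x_s=\pm1$ for every $i$.
\par
{\itshape Case 3: $j>s$.} Then $x_{<j}\ne y_{<j}$, so the event $\phi_{ij}(x_{<j})=\phi_{ij}(y_{<j})$ has probability $1/d$. These events are independent for different pairs $(i,j)$.
\par
Let $Z$ be the number of events in Case~3 that occur. Then
\begin{equation}\label{eqn:noise}
|M(x,y)-2u(y_s-x_s)|\le Z.
\end{equation}
There are at most $2uL$ such events. Using $\binom{a}{u}\le(ea/u)^u$ and $2e<6$, we obtain
\[
\Pr(Z\ge u)\le\binom{2uL}{u}d^{-u}\le\left(\frac{2eL}{d}\right)^u<4^{-bu}=4^{-L}.
\]
Since there are fewer than $4^L$ pairs of distinct words, some choice of the functions $\phi_{ij}$ gives $Z<u$ for every pair. For this choice, \eqref{eqn:noise} yields the required inequalities.
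\end{proof}
\par
Next we define the lifting. Let $M$ be an alternating matrix over a field $F$ with index set $\Sigma$, let $\tau\in F$ be nonzero, and let $k$ be a positive integer. For a word $x=(x_0,\dots,x_{k-1})$ in $\Sigma^k$, put
\[
t(x)=\sum_{0\le i<j<k}\tau^{i+j}M(x_i,x_j).
\]
Define a matrix $M_{k,\tau}$ with index set $\Sigma^k$ by
\begin{equation}\label{eqn:lift}
M_{k,\tau}(x,y)=t(x)-t(y)+\sum_{i=0}^{k-1}\sum_{j=0}^{k-1}\tau^{i+j}M(x_i,y_j).
\end{equation}
\par
This definition has a geometric meaning. Suppose that $M$ is the Gram matrix of vectors $v_\sigma$, $\sigma\in\Sigma$, in a space $U$ with alternating form $A$. Then $M_{k,\tau}$ is the Gram matrix of the vectors
\[
\Bigl(1,\ \sum_{i=0}^{k-1}\tau^iv_{x_i},\ t(x)\Bigr),\qquad x\in\Sigma^k,
\]
in $F\times U\times F$, with respect to the form that takes the value $tw'-wt'+A(a,a')$ on $(w,a,t)$ and $(w',a',t')$. The last two components are the product of the elements $(\tau^iv_{x_i},0)$ in the Heisenberg group with multiplication $(a,t)(a',t')=(a+a',t+t'+A(a,a'))$. The role of $t(x)$ is to cancel every term that involves a common prefix of two words, as the next lemma shows.

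\begin{lemma}\label{lem:lift}
The matrix $M_{k,\tau}$ is alternating and has rank at most $\rk M+2$. If $x,y\in\Sigma^k$ are distinct and first differ in position $s$, then
\begin{equation}\label{eqn:leading}
M_{k,\tau}(x,y)=\tau^{2s}\Biggl(M(x_s,y_s)+\sum_{\ell=1}^{2(k-1-s)}c_\ell\,\tau^\ell\Biggr),
\end{equation}
where each $c_\ell$ is a sum of at most $2(\ell+1)$ entries of $M$.
\end{lemma}
\begin{proof}
Let $P$ be the matrix with rows indexed by $\Sigma^k$ and columns indexed by $\Sigma$ whose entry $P(x,\sigma)$ is the sum of $\tau^i$ over all $i$ with $x_i=\sigma$. The double sum in~\eqref{eqn:lift} is the $(x,y)$ entry of $PMP^\top$, which is alternating and has rank at most $\rk M$. The matrix with entries $t(x)-t(y)$ is alternating and has rank at most $2$. This proves the first assertion.
\par
For the second, we collect the terms of~\eqref{eqn:lift} that involve the same two positions. This gives
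\[
M_{k,\tau}(x,y)=\sum_{i=0}^{k-1}\tau^{2i}M(x_i,y_i)+\sum_{0\le i<j<k}\tau^{i+j}E_{ij},
\]
where
\[
E_{ij}=M(x_i,x_j)+M(y_j,y_i)+M(x_i,y_j)+M(x_j,y_i).
\]
If $x_i=y_i$, then $M(x_i,y_i)=0$. Moreover, the first term of $E_{ij}$ then cancels the fourth and the second cancels the third, so $E_{ij}=0$. Thus only terms with $i\ge s$ remain, and the only one with exponent $2s$ is $\tau^{2s}M(x_s,y_s)$.
\par
For $\ell\ge1$, there are at most $\lceil\ell/2\rceil$ pairs $(i,j)$ with $s\le i<j$ and $i+j=2s+\ell$. Each contributes four entries of $M$ to $c_\ell$. When $\ell$ is even, the first sum contributes at most one further entry. The total is at most $2\ell+2$ for odd $\ell$ and at most $2\ell+1$ for even $\ell$.
\end{proof}
\par
We use Lemma~\ref{lem:lift} twice. The first time, $\tau$ is a small rational number, and the leading term in~\eqref{eqn:leading} dominates in absolute value.

\begin{lemma}\label{lem:prime}
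Let $u$ and $k$ be positive integers, and let $M$ be an alternating integer matrix of order $N$ with $u<|M(x,y)|<3u$ whenever $x\ne y$. If $p$ is a prime with
\[
4u\cdot256^{k-1}\le p,
\]
then there is a full alternating matrix over $\F_p$ of order $N^k$ and rank at most $\rk M+2$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:lift} with $F=\mathbb{Q}$ and $\tau=1/16$. For distinct words $x$ and $y$, we have
\[
\Bigl|\sum_{\ell}c_\ell\,\tau^\ell\Bigr|\le 6u\sum_{\ell\ge1}(\ell+1)16^{-\ell}=6u\left(\frac{256}{225}-1\right)=\frac{186}{225}\,u<u.
\]
Since $u<|M(x_s,y_s)|<3u$, the expression in parentheses in~\eqref{eqn:leading} is nonzero and has absolute value less than $4u$.
\par
No exponent of $\tau$ in~\eqref{eqn:lift} exceeds $2k-2$, so $M'=16^{2k-2}M_{k,\tau}$ is an integer matrix. Its off-diagonal entries satisfy
\[
0<|M'(x,y)|<4u\cdot256^{k-1}\le p.
\]
Hence the reduction of $M'$ modulo $p$ is full. It is alternating and has rank at most $\rk M+2$.
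\end{proof}
\par
The second time, $\tau$ generates an extension field, and the leading term survives because the powers of $\tau$ are linearly independent.

\begin{lemma}\label{lem:extension}
For every prime $p$ and all positive integers $n$ and $h$, we have
\[
m(n+1,p^h)\ge m(n,p)^{\lceil h/2\rceil}.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:gram}, there is a full alternating matrix $M$ over $\F_p$ of order $m(n,p)$ and rank at most $2n$. Let $\tau$ be a primitive element of $\F_{p^h}$ and put $k=\lceil h/2\rceil$. The expression in parentheses in~\eqref{eqn:leading} is the value at $\tau$ of a polynomial over $\F_p$ with nonzero constant term and degree at most $2k-2<h$. Since $\tau$ has degree $h$ over $\F_p$, this value is nonzero. Therefore $M_{k,\tau}$ is a full alternating matrix over $\F_{p^h}$ of rank at most $2n+2$, and Lemma~\ref{lem:gram} gives the claim.
\end{proof}
\par
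We can now put the three steps together.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
By~\eqref{eqn:trivial}, we may assume that $n^{1/3}>128$. Put $u=\lceil n^{1/3}/4\rceil$. Then $u<\frac{33}{128}\,n^{1/3}$, and consequently
\begin{equation}\label{eqn:parameters}
96u^3<1.65\,n\le 2n-4\qquad\text{and}\qquad 16u^2<1.07\,n^{2/3}\le p.
\end{equation}
Let $k$ be the largest integer with $4u\cdot256^{k-1}\le p$. The second inequality in~\eqref{eqn:parameters} gives $4u\le\sqrt p$. Hence $k\ge1$ and
\[
256^k>\frac{p}{4u}\ge\sqrt p,
\]
so that $2^k>p^{1/16}$.
\par
Lemma~\ref{lem:seed} with $b=1$ supplies a matrix of order $2^u$ and rank at most $96u^3$ to which Lemma~\ref{lem:prime} applies. We obtain a full alternating matrix over $\F_p$ of order $2^{uk}$ and rank at most $96u^3+2\le 2(n-1)$. By Lemma~\ref{lem:gram},
\[
m(n-1,p)\ge2^{uk}>p^{u/16}.
\]
Lemma~\ref{lem:extension} now gives
\[
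m(n,q)>p^{uh/32}=q^{u/32}\ge q^{\,n^{1/3}/128}.\qedhere
\]
\end{proof}
\par
If $G$ is an extraspecial group of order $p^{2n+1}$, then commutation induces a nondegenerate alternating form on $G/Z(G)\cong\F_p^{2n}$. We therefore have the following consequence.

\begin{corollary}
If $p\ge n\ge2$, then every extraspecial group of order $p^{2n+1}$ contains at least $p^{\,n^{1/3}/128}$ pairwise noncommuting elements.
\end{corollary}

\section{Partial ovoids in small characteristic}
\label{sec:small}

By~\eqref{eqn:BM}, Theorem~\ref{thm:large} cannot hold without an assumption on the characteristic. When $p$ is small compared with $n$, our construction shows that~\eqref{eqn:BM} gives the correct order of magnitude for the exponent. The estimate is uniform in $h$, so it applies in particular when $n$ and $p$ are fixed and $q$ tends to infinity.

\begin{thm}\label{thm:small}
Let $q$ be a power of a prime $p\le n^{1/4}$. Then
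\[
\frac1{320}\cdot\frac{p\log n}{\log p}\le\log_qm(n,q)\le2\cdot\frac{p\log n}{\log p}.
\]
\end{thm}
\begin{proof}
Write $q=p^h$ and $\lambda=p\log n/\log p$, so that $q^\lambda=n^{ph}$. Since $\binom{2n+p-2}{p-1}\le(2n)^{p-1}$, the bound~\eqref{eqn:BM} gives
\[
m(n,q)\le(2n)^{(p-1)h}+1\le n^{2ph}=q^{2\lambda}.
\]
For the lower bound, we consider three cases.
\par
{\itshape Case 1: $n<2^{16}$.} Then $p<16$ and $\lambda<256$, so~\eqref{eqn:trivial} suffices.
\par
{\itshape Case 2: $p=2$.} Over $\F_2$, the matrix $J-I$ of order $2n-2$ is full and alternating. Hence $m(n-1,2)\ge2n-2\ge n$, and Lemma~\ref{lem:extension} gives $m(n,q)\ge n^{h/2}=q^{\lambda/4}$.
\par
{\itshape Case 3: $n\ge2^{16}$ and $p$ is odd.} Put
\[
u=\left\lfloor\frac p3\right\rfloor\ge\frac p5\qquad\text{and}\qquad b=\left\lfloor\frac{\log_2n}{16}\right\rfloor\ge\frac{\log_2n}{32}.
\]
Since $3u\le p$, the matrix of Lemma~\ref{lem:seed} remains full modulo $p$. Using $b^2\le4^b$, we see that its rank is at most
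\[
24\,u^3b^2\,4^b\le p^3\cdot16^b\le n^{3/4}\cdot n^{1/4}\le2(n-1).
\]
Therefore $m(n-1,p)\ge2^{ub}\ge n^{p/160}$, and Lemma~\ref{lem:extension} gives
\[
m(n,q)\ge n^{ph/320}=q^{\lambda/320}.\qedhere
\]
\end{proof}
\par
The same argument covers the primes between the ranges of Theorems~\ref{thm:large} and~\ref{thm:small}. Put $u=\lfloor\min(p,n^{1/3})/4\rfloor$ and suppose that $u\ge1$. Then $3u\le p$ and $96u^3\le 3n/2\le2(n-1)$. Lemma~\ref{lem:seed} with $b=1$ and Lemma~\ref{lem:extension} give
\begin{equation}\label{eqn:middle}
\log_qm(n,q)\ge\frac{u}{2\log_2p}.
\end{equation}
Table~\ref{table} combines~\eqref{eqn:middle} and the two theorems with the upper bounds~\eqref{eqn:BM} and $q^n+1$. In each row, the tensor construction gives a lower bound of order $\log n$.

\begin{table}[htbp]
\centering
\caption{Bounds for $\log_q m(n,q)$, up to absolute constant factors}
\label{table}
\begin{tabular}{lll}
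\toprule
characteristic & lower bound & upper bound\\
\midrule
$p\le n^{1/4}$ & $p\log n/\log p$ & $p\log n/\log p$\\[3pt]
$n^{1/4}<p\le n^{1/3}$ & $p/\log p$ & $p$\\[3pt]
$n^{1/3}<p<n$ & $n^{1/3}/\log n$ & $p$\\[3pt]
$p\ge n$ & $n^{1/3}$ & $n$\\
\bottomrule
\end{tabular}
\end{table}

We have not tried to optimize the constants. As stated, the exponent $n^{1/3}/128$ exceeds $\log_2(2n)$ only for very large $n$, for instance for $n\ge2^{37}$.
\par
Finally, little is lost by working over the integers. Let $f(r,B)$ be the largest order of a full alternating integer matrix of rank at most $r$ with entries of absolute value at most $B$. Then
\[
f(2n,p-1)\le m(n,p)\le f(2n,np^2).
\]
The first inequality follows by reduction modulo $p$. For the second, take the standard alternating form and replace the coordinates of the points of a partial ovoid by integers between $0$ and $p-1$. Thus, up to a factor of $2$, the exponent for large primes is governed by the growth of $f(2n,B)$ as $B$ tends to infinity. We do not know the true growth rate, and we do not even know the answer to the following question.

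\begin{problem}
Is $\displaystyle\limsup_{p\to\infty}\,\log_pm(n,p)=o(n)$ as $n\to\infty$, where $p$ runs through the primes?
\end{problem}

\end{document}
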